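# A short proof of Beluhov's classification of double tiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beluhov classified the polygons that have two different 4-neighbour lattice tilings. They are the deformations of the polyominoes obtained from the Greek cross by iterating six transformations. We give a short, self-contained proof of the full theorem. The main idea is to prove that a boundary is simple by bounding its winding number from below. Such bounds follow from short word identities, so no case analysis of disjoint figures is needed.

## 1. The theorem

A *path* is a polygonal path in the plane, parametrised by arc length and considered up to translation. It may cross or retrace itself. We write $PQ$ for concatenation, $\bar P$ for the reversed path, $|P|$ for the length, and $\sigma(P)$ for the *span*, the vector from start to end. Equalities of paths are literal: $P\bar P$ is not cancelled.

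A *polygon* is the region bounded by a simple closed path. A tiling by the translates of a polygon under a lattice is a *4-neighbour lattice tiling* if it is combinatorially isomorphic to the square grid.

A *chain* is a sequence $U=(U_1,\dots,U_8)$ of nonempty paths, its *parts*, indexed modulo 8, such that
$$U_iU_{i+1}=\bar U_{i+5}\bar U_{i+4}\qquad\text{for all } i. \tag{1}$$
Its *boundary* is the closed path $\partial U=U_1\cdots U_8$. With $x,y$ the unit steps right and up, the *Greek cross* is the chain
$$G=(x,\ yx,\ y,\ \bar xy,\ \bar x,\ \bar y\bar x,\ \bar y,\ x\bar y).$$

Put
$$W_i=U_{i+3}U_{i+4}U_{i+5},\qquad Z_i=\overline{U_{i-2}U_{i-1}U_iU_{i+1}U_{i+2}}.$$
The six *lifts* $U\mapsto V$ are as follows.

- $f_k$, for $k=1,2,3,4$: $V_i=\bar W_i$ if $i\equiv k \pmod 4$, and $V_i=U_i$ otherwise.
- $g^\star_{\rm odd}$: $V_i=Z_i$ for odd $i$, and $V_i=W_i$ for even $i$.
- $g^\star_{\rm even}$: the same with the parities exchanged.

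A *descendant* is the result of applying finitely many lifts to $G$. A *deformation* of a polyomino is obtained by substituting paths $X,Y$ for $x,y$ in its boundary, where $XY\bar X\bar Y$ is a simple closed path.

**Theorem** (Beluhov [2, Theorems 1 and 2]).

**(a)** *The boundary of every descendant bounds a polyomino. Every deformation of this polyomino is a polygon with two different 4-neighbour lattice tilings.*

**(b)** *Every polygon with two different 4-neighbour lattice tilings is such a deformation. If it is a polyomino and both tilings respect its grid, then $X$ and $Y$ can be taken to be grid paths.*

### Previous work

Beauquier and Nivat [1] characterised the polyominoes that tile by translation through their boundary words. Brlek, Provençal and Fédou [5] showed that two 4-neighbour tilings by a polyomino give a chain. Blondin Massé, Brlek and Labbé [3] showed that a polyomino has at most two such tilings. Blondin Massé, Garon and Labbé [4] generated all these polyominoes by operators closely related to the lifts, but their procedure also produces self-intersecting curves.

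The exact classification is due to Beluhov [2], and his is the only proof I know of.

- For (a), he runs an induction on seven chains at once. He verifies that many translated figures are disjoint, using six tables (Sections 6–7).
- For (b), he reduces chains to "roots" and "loops", partly through words of negative length, and then eliminates the bad reduction histories (Sections 4–5).
- A separate argument passes from polyominoes to polygons (Section 8).

### What is new

The new contribution is the proof.

- Part (a) follows from a test for simplicity by winding numbers (Lemma 3) and an induction on a family of positive words (Proposition 4).
- Part (b) follows from one telescoping sum (Lemma 6), which shows that a lift can be undone until a deformed cross is reached. Polygons are treated directly.

No result of [1]–[5] is assumed, but several ideas are borrowed. Lemmas 1, 2 and 5 are known, and their proofs partly follow [2]. Lemma 8 adapts the "stable self-intersections" of [2]. Following a point alternately through the two side pairings, which underlies Lemma 6, appears in [2] and [3]. Winding numbers of boundary words were used by Conway and Lagarias [6]. Kenyon [7] constructed tilings by writing boundary words as products of conjugates of positive loops.

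### Notation for calculations

In words, the digit $i$ stands for $U_i$. Thus (1) reads
$$12=\bar6\bar5,\quad 23=\bar7\bar6,\quad 34=\bar8\bar7,\quad 45=\bar1\bar8,$$
$$56=\bar2\bar1,\quad 67=\bar3\bar2,\quad 78=\bar4\bar3,\quad 81=\bar5\bar4,$$
where the second row is the reverse of the first.

Shifting the indices permutes the six lifts, so it always suffices to treat $f_1$ and $g^\star_{\rm odd}$.

*If $V$ is given by a lift formula, then $V$ satisfies (1) if and only if $U$ does*, even when some $U_i$ are empty. Indeed, after removing common prefixes and suffixes:

- For $f_1$, the equations for $V_1V_2$ and $V_8V_1$ become $\bar5\bar4=81$ and $\bar6\bar5=12$. Those for $V_2V_3$ and $V_3V_4$ are unchanged.
- For $g^\star_{\rm odd}$, the equations for $V_1V_2$ and $V_2V_3$ become $\bar8\bar7=34$ and $\bar5\bar4=81$. The others follow by shifting by 2.

For a chain $U$ and $V=f_1(U)$ we will often use
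$$V_1=\bar6\bar5\bar4=12\bar4=\bar681,\qquad V_5=\bar2\bar1\bar8=56\bar8=\bar245. \tag{2}$$

## 2. Winding numbers

For a closed path $\gamma$ placed in the plane, $w_\gamma(p)$ is its winding number about $p$. Relations between such functions are meant almost everywhere. The *corners* of a closed path $AB\bar A\bar B$ are the four junctions of its *sides* $A,B,\bar A,\bar B$.

**Lemma 1.** *Let $\gamma=AB\bar A\bar B$ and suppose $\int w_\gamma>0$. Then $\mathbf a=\sigma(A)$ and $\mathbf b=\sigma(B)$ are a basis of a lattice $\Lambda$, and $\sum_{\lambda\in\Lambda}w_\gamma(p+\lambda)=1$.*

*Proof.* Close up $A$ and $B$ by their chords, and let $\alpha,\beta$ be the resulting winding number functions. Let $\pi$ be that of the parallelogram through the four corners. Then
$$w_\gamma(p)=\pi(p)+\alpha(p)-\alpha(p-\mathbf b)+\beta(p)-\beta(p+\mathbf a).$$
Integrating gives $\det(\mathbf a,\mathbf b)=\int w_\gamma>0$. On summing over $\Lambda$, the $\alpha$ and $\beta$ terms cancel and the parallelograms contribute 1. ∎

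**Lemma 2** (the classical translation criterion). *The 4-neighbour lattice tilings by a polygon $\Phi$ correspond bijectively to the choices of four corners that cut its boundary as $AB\bar A\bar B$. The edges of the tiling are copies of $A$ and $B$, and they form a plane drawing of the square grid. In particular, $A,B,\bar A,\bar B$ start in four different directions.*

*Proof.* In such a tiling $\Phi$ has four sides. The side shared with $\Phi+\lambda$ is a reversed translate of the side shared with $\Phi-\lambda$. Two sides paired in this way cannot be adjacent, since the translation would fix their common corner. So the boundary has the form $AB\bar A\bar B$.

Conversely, take a boundary of this form, oriented counterclockwise. By Lemma 1, the $\Lambda$-translates of $\Phi$ tile the plane. Each $\Lambda$-translate of $A$ or $B$ lies between two tiles. These two fill a neighbourhood of each of its interior points, so no third tile contains such a point. Different translates lie between different pairs of tiles, so they meet only at common endpoints. They therefore draw the square grid, and the corners are exactly the vertices of the tiling that lie on $\Phi$. ∎

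Call an arc of a closed path $\gamma$ *backed* if it is also an arc of the counterclockwise boundary of some polygon $K$ with $w_\gamma\ge \mathbf 1_K$ on the whole plane.

**Lemma 3** (simplicity test). *Let $\gamma=AB\bar A\bar B$. If every parameter value of $\gamma$ is interior to a backed arc, then $\gamma$ is simple and counterclockwise.*

*Proof.* The function $w=w_\gamma$ is nonnegative and not zero, so Lemma 1 applies. In particular, the corners are four distinct points.

Let $t$ be a parameter value that is not a corner. A short arc $I$ around $t$ cuts a small disc about $\gamma(t)$ into a left and a right sector. Since $I$ is backed, $w\ge1$ on the left sector. The opposite side of $\gamma$ runs backwards along $I+\lambda$ for some nonzero $\lambda\in\Lambda$. That arc is also backed, so $w(p+\lambda)\ge1$ for $p$ in the right sector. By Lemma 1, $w=1$ on the left sector and $w=0$ on the right sector.

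This holds for every such $t$, so $\gamma$ never runs along a segment in both directions. Hence the jump of $w$ across a segment equals the number of times $\gamma$ runs along it. Near $\gamma(t)$, the function $w$ jumps only across $I$, and only by 1. So $\gamma$ passes through $\gamma(t)$ exactly once. Thus $\gamma$ is simple, and it is counterclockwise because $w\ge0$. ∎

## 3. Descendants are simple

### Positive paths and snakes

Call a closed path *positive* if its winding number is nonnegative everywhere. For paths of equal span, write $P\ge Q$ if $P\bar Q$ is positive. Additivity of winding numbers gives the following rules.

- The relation $\ge$ is transitive, and $P\ge Q$ implies $LPM\ge LQM$ and $\bar Q\ge\bar P$.
- Inserting or deleting a *backtrack* $P\bar P$ does not affect $\ge$.
- Positivity does not depend on the starting point. We write $\simeq$ for a change of starting point.

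The four *rhombi* are the cyclic words $R_i=\bar U_i\bar U_{i+1}\bar U_{i+4}\bar U_{i+5}$. To *expand* a barred letter is to make the replacement
$$\bar U_i\ \longrightarrow\ \bar U_{i-2}\,U_{i+4}\,\bar U_{i+2}.$$
A *snake* is a word obtained from a rhombus by zero or more expansions, where each expansion after the first is applied to one of the two barred letters just created. One may picture a rhombus with a winding strip of quadrilaterals attached. The letters expanded in a snake all have the same parity.

Call a chain $U$ *good* if:

- $\sigma(U_{i+4})=-\sigma(U_i)$ for all $i$, so that all snakes are closed paths;
- $\partial U$ is simple and counterclockwise;
- all snakes of $U$ are positive.

For a good chain, the following words and all their index shifts are positive:
$$\text{(O)}\ \ 12345678,\qquad\quad \text{(R)}\ \ \bar1\bar2\bar5\bar6,\qquad\quad \text{(H)}\ \ \bar1\bar2\bar3\,123.$$
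Indeed, (H) equals the snake $\bar1\bar2(\bar31\bar7)\bar6$.

We will also use *mirror symmetry*: reflect the plane, reverse every part, and renumber by $i\mapsto 2-i$. On words, this renumbers the letters and reverses their order, keeping the bars. It preserves $\ge$, snakes, goodness and backed arcs. The lift $f_1$ commutes with the mirror and with the shift by 4. The lift $g^\star_{\rm odd}$ commutes with the mirror and with the shift by 2.

**Proposition 4.** *The Greek cross is good, and every lift of a good chain is good.*

*Proof.* The condition on spans holds for $G$ and is clearly preserved by lifts.

**The cross.** Its boundary is simple and counterclockwise. Shifting by 2 turns $G$ through a right angle, so it suffices to consider two rhombi and two expansions. The rhombi
$$R_1=\bar x\bar x\bar yxxy,\qquad R_2=\bar x\bar y\bar yxyy$$
are counterclockwise dominoes. The words
$$(\bar75\bar3)\,1=y\bar x\bar yx,\qquad (\bar86\bar4)\,2=y\bar x\bar y\,(\bar x\bar yxy)\,x$$
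go counterclockwise around one and two unit squares respectively. So expansions can only increase a word, and all snakes are positive.

From now on, let $U$ be good.

**The boundary of $V=f_1(U)$.** By (2) and (H),
$$\partial V\simeq 4567812\,(\bar4234\bar2)\ \ge\ 4567812\,3.$$
So the arc $4567812$ of $\partial V$ is backed. It runs from the suffix $45$ of $V_5$ through the prefix $12$ of $V_1$. Shifting by 4, the arc $8123456$ is backed as well. It runs from the suffix $81$ of $V_1$ through the prefix $56$ of $V_5$. The two arcs overlap at both ends, in lengths $|U_1|$ and $|U_5|$, so Lemma 3 applies.

**The snakes of $V=f_1(U)$.** First suppose that only even letters are expanded, or none at all. Such a snake grown from $R_2$ or $R_3$ is a snake of $U$. By symmetry, it remains to consider $R_1$, with the first expansion (if any) at $\bar6$. We have
$$R_1(V)=(4\bar2\bar1)\,\bar2\,(\bar5\bar42)\,\bar6\ \simeq\ \bar1\bar2\bar5\,\bar42\,\bar64\bar2.$$
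This is the snake of $U$ obtained from $\bar1\bar2\bar5\bar6$ by $\bar6\to\bar42\bar8$ and then $\bar8\to\bar64\bar2$. Its letter $\bar6$ has just been created, so continuing from that letter again gives snakes of $U$.

Now suppose that odd letters are expanded. The expansions alternate between $\{\bar3,\bar7\}$ and $\{\bar V_1,\bar V_5\}$. We claim that one or two successive expansions starting at $\bar3$ or $\bar7$ can only increase a word. By symmetry, this amounts to
$$\bar V_1\,7\,\bar V_5\ge\bar3\qquad\text{and}\qquad(\bar7V_5\bar3)\,7\,\bar V_5\ge\bar3.$$
The first says $4567812\ge\bar3$, which is (O). For the second, (R) gives $\bar6\bar7\bar2\ge3$, so
$$\bar7V_5\bar3\,7\,\bar V_5\,3=\bar7\bar2\bar1\bar8\bar3\,(78)\,1\,(23)\ \simeq\ \bar8\bar3\bar4\,\bar31\bar7\,(\bar6\bar7\bar2)\,\bar1\ \ge\ \bar8\bar3\bar4\,\bar31\bar7\,3\bar1.$$
The last word is the snake of $U$ obtained from $\bar8\bar3\bar4\bar7$ by $\bar7\to\bar53\bar1$ and then $\bar5\to\bar31\bar7$. This proves the claim.

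We may therefore undo expansions from the end, one or two at a time, without increasing the word. What remains is either a rhombus, already treated, or a rhombus expanded once at $\bar V_1$ or $\bar V_5$. By symmetry, the latter is
$$(\bar7V_5\bar3)\,\bar2\,\bar V_5\,\bar6=\bar7\bar2\,45\,(\bar3\bar2)\,812\,\bar6\ \simeq\ (\bar6\bar7\bar2)\,4567812\ \ge\ 34567812,$$
which is positive.

**The boundary of $V=g^\star_{\rm odd}(U)$.** We have $V_5=\bar7\bar6\bar5\bar4\bar3=23\,\bar5\,78$ and $V_6=123$. Shifting repeatedly by 2 gives
$$\partial V\simeq\bar5\,(7812345)\,\bar7\,(1234567)\,\bar1\,(3456781)\,\bar3\,(5678123).$$
Replace the last three brackets by $\bar8,\bar2,\bar4$. Each replacement subtracts from the winding number the indicator of a copy of the polygon bounded by $\partial U$. That copy has the bracket on its boundary.

Since $\bar578=\bar5\bar4\bar3=81\bar3$, the path that remains is
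$$81\,(\bar3123)\,45\bar7\,(\bar8\bar1)\,(\bar2\bar3\bar4)\ \ge\ 81\,(21)\,45\bar7\,(54)\,(\bar4\bar3\bar2).$$
Here we applied (H), (R) and (H) to the three brackets. The right side equals $812\,(1\bar1)\,345\,(4\bar4)\,67$, which is $81234567$ with two backtracks.

Thus $w_{\partial V}$ is at least the sum of the indicators of four copies of the polygon. They back the three replaced brackets and the initial arc $81=\bar5\bar4$. By symmetry, all four seven-letter brackets are backed, and so are the arcs $\bar6\bar5$ and $\bar5\bar4$ in $V_5$ and their analogues in the other odd parts. The interiors of these arcs cover $\partial V$, so Lemma 3 applies.

**The snakes of $V=g^\star_{\rm odd}(U)$.** By (O), $W_i\ge Z_i$. Hence $W_i\ge V_i\ge Z_i$ for all $i$. In the next two identities, every bracket is a backtrack by (1):
$$\bar W_3Z_1\bar W_7=\bar8\,(\bar7\bar6\bar3\bar2)\,\bar1\,(\bar8\bar7\bar4\bar3)\,\bar2,$$
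$$\bar W_1\bar W_2\bar W_5\bar W_6\simeq\bar4\bar7\,(\bar6\bar5\bar2\bar1)\,\bar8\bar3\,(\bar2\bar1\bar6\bar5).$$
By (H), $\bar8\bar1\bar2\ge\overline{812}=\bar W_5$. By (R), $\bar4\bar7\bar8\bar3$ is positive. These calculations hold under every index shift, so for all $i$,
$$\bar W_{i-2}V_{i+4}\bar W_{i+2}\ge\bar W_i,\qquad \bar W_i\bar W_{i+1}\bar W_{i+4}\bar W_{i+5}\ \text{ is positive}. \tag{3}$$

Take a snake of $V$ and replace every barred letter $\bar V_i$ by $\bar W_i$. Then undo the expansions, last first, using the inequality in (3). No step increases the word, and the final word is positive by (3). ∎

**Proof of Theorem (a).** By Proposition 4, the boundary of a descendant is a simple cycle in the square grid, so it bounds a polyomino. If $XY\bar X\bar Y$ is simple, then by Lemma 2 copies of $X$ and $Y$ form a plane drawing of that grid. So the cycle stays simple under the substitution.

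The result is the boundary of a chain $V$. By (1), it has the form $AB\bar A\bar B$ both for $(A,B)=(V_1V_2,V_3V_4)$ and for $(A,B)=(V_2V_3,V_4V_5)$. The two sets of corners differ, so Lemma 2 gives two different tilings. ∎

## 4. There are no other double tiles

Call a chain $V$ *tame* if, for every $i$:

- **(T1)** the path $V_{i-1}V_iV_{i+1}$ visits no point twice;
- **(T2)** $V_i$ and $V_{i+4}$ start in different directions.

**Lemma 5.** *A polygon with two different 4-neighbour lattice tilings is bounded by a tame chain.*

*Proof.* Lemma 2 gives two different sets of four corners. If they strictly alternate along the boundary, they cut it into a chain. This chain satisfies (T1) because the boundary is simple, and (T2) by Lemma 2.

Suppose they do not strictly alternate. Each set is invariant under moving halfway round the boundary. So the boundary can be written as
$$A\,P\,C\,Q\,\bar A\,P'\,\bar C\,Q',$$
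where $A$ is a side in the first tiling, $C$ is a side in the second, $|P|=|P'|$, $|Q|=|Q'|$, and $P,Q$ are not both empty. The other two pairs of sides give
$$PCQ=\bar Q'C\bar P',\qquad Q\bar AP'=\bar P\bar A\bar Q'.$$
Exchanging the tilings if necessary, assume $|P|\ge|Q|$.

If $|P|=|Q|$, the second equation gives $Q=\bar P$. Then the side $PC\bar P$ and its reverse start in the same direction, contrary to Lemma 2.

If $|P|>|Q|$, the first equation gives $P=\bar Q'T$ and $\bar P'=T'Q$, with $T,T'$ nonempty and $TC=CT'$. Hence $\sigma(T)=\sigma(T')$, and $PC$ ends with $T'$. By the second equation, the following arc $Q\bar AP'$ begins with $\bar T$. So the boundary has the proper closed subpath $T'\bar T$, a contradiction. ∎

For a chain $V$, put $a_i=|V_i|$. By (1), the differences $e_i=a_i-a_{i+4}$ satisfy $e_{i+1}=-e_i$, so $e_{i+4}=e_i$. By definition $e_{i+4}=-e_i$. Hence $a_{i+4}=a_i$.

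The next lemma is the key step of this section.

**Lemma 6.** *Let $V$ be tame, with $a_1,a_3\le a_2+a_4$ and $\delta:=a_1+a_3-a_2-a_4\ge0$. Then $a_2<\delta$ and $a_4<\delta$.*

*Proof.* Let $\beta_j(s)$ be the span of the initial piece of length $s$ of $V_jV_{j+1}$. By (1), $V_{j+3}V_{j+4}$ begins with $\bar V_j$. Therefore
$$\sigma(V_j)=\beta_j(s)-\beta_{j+3}(s')\qquad\text{whenever } s,s'\ge0,\ s+s'=a_j. \tag{4}$$
For a parameter $t$, define
$$t_1=t,\qquad t_4=a_1-t,\qquad t_7=a_4-a_1+t,\qquad t_2=a_2+\delta-t,$$
$$t_5=t_1-\delta,\qquad t_8=t_4+\delta,\qquad t_3=t_7-\delta,\qquad t_6=t_2+\delta.$$
Then $t_j+t_{j+3}=a_j$ for every $j\ne6$.

*Suppose $\delta=0$.* Shift the indices so that $a_1$ is the least length; this keeps $\delta=0$. For $0\le t\le a_1$, all the $t_j$ are nonnegative. Adding (4) for $j=1,4,7,2$ shows that $\beta_1(t)-\beta_5(t)$ is constant. It vanishes at $t=0$, so $V_1=V_5$, contrary to (T2).

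*Suppose $0<\delta\le a_4$.* Take $t=\min(a_1,a_2+\delta)$. Then $t_4,t_2\ge0$, and
$$t_5=\min(a_2+a_4-a_3,\ a_2)\ge0,\qquad t_3=\min(a_4-\delta,\ a_2+a_4-a_1)\ge0.$$
So all the $t_j$ are nonnegative. Add (4) over all $j\ne6$. The sum telescopes, and since $\partial V$ is closed we obtain
$$\beta_6(t_6)=\sigma(V_6)+\beta_1(t_1).$$

Place the start of $V_6$ at the origin. The left side is the point at arc length $t_6$ after the start of $V_6$. Since $V_1V_2=\bar V_6\bar V_5$, the right side is the point at arc length $t_1$ before the end of $V_6$. Both lie on $V_5V_6V_7$, because $t_6\le a_3$ and $t_1\le a_1$. Their parameters differ by $t_6+t_1-a_2=2\delta>0$, contrary to (T1).

Hence $\delta>a_4$. Shifting by 2 gives $\delta>a_2$. ∎

Write $G(X,Y)$ for the Greek cross with $X,Y$ substituted for $x,y$.

**Lemma 7.** *Every tame chain $V$ is a lift of a chain or, up to an index shift, equals $G(X,Y)$ with $XY\bar X\bar Y$ simple.*

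*Proof.* By (1), if $a_i\ge a_{i-1},a_{i+1}$, then $\bar V_i$ begins with $V_{i+3}$ and ends with $V_{i+5}$. The two cases below depend on whether these pieces leave a gap.

*Case 1: $a_i>a_{i-1}+a_{i+1}$ for some $i$, say $i=1$.* Then $\bar V_1=V_4U_5V_6$ and $\bar V_5=V_8U_1V_2$ for some nonempty paths $U_5,U_1$. Put $U_j=V_j$ for the other indices. Then $V=f_1(U)$, and $U$ is a chain.

*Case 2: $a_i\le a_{i-1}+a_{i+1}$ for all $i$.* Shift so that $\delta\ge0$. By Lemma 6, $a_2,a_4<\delta$. Also $a_1-\delta=a_2+a_4-a_3\ge0$, and likewise $a_3\ge\delta$.

So for odd $i$, the path $\bar V_i$ begins with $V_{i+3}$ and ends with $V_{i+5}$. These two pieces overlap in a path of length $a_2+a_4-a_i\ge0$, which we call $U_i$.

For even $j$, the path $V_j$ now begins with $U_{j+3}$ and ends with $U_{j+5}$. Their total length is $a_2+a_4-\delta<a_j$. Hence $V_j=U_{j+3}U_{j+4}U_{j+5}$ for a nonempty path $U_{j+4}$. It follows that $\bar V_i=U_{i-2}\cdots U_{i+2}$ for odd $i$.

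Thus $V=g^\star_{\rm odd}(U)$, and $U$ satisfies (1). We are done unless an odd part of $U$ is empty.

Shifting by 2 if necessary, suppose $U_1$ and $U_5$ are empty. Then (1) gives $2=\bar6$, $4=\bar8$ and $34=4\bar7$. So $\sigma(\bar7)=\sigma(3)$, and the path
$$\bar V_5=34\,67=4\,\bar7\bar3\,\bar2$$
contains the closed subpath $\bar7\bar3$. By (T1), $U_3$ and $U_7$ are empty too. With $X=U_6$ and $Y=U_8$, the lift formulas now read
$$(V_2,\dots,V_8,V_1)=(X,\ YX,\ Y,\ \bar XY,\ \bar X,\ \bar Y\bar X,\ \bar Y,\ X\bar Y)=G(X,Y).$$
Each of $XY\bar X$, $Y\bar X\bar Y$, $\bar X\bar YX$ and $\bar YXY$ lies within three consecutive parts, so it visits no point twice. Any two sides of $XY\bar X\bar Y$ lie in one of these four paths. Hence $XY\bar X\bar Y$ is simple. ∎

A *bend* of a path is an interior parameter value at which its direction changes. Let $\nu(U)$ be the total number of bends of the eight parts of $U$.

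**Lemma 8.** *If a tame chain $V$ is a lift of a chain $U$, then $U$ is tame and $\nu(U)<\nu(V)$.*

*Proof.* Let $V=f_1(U)$. By (2), each $V_i$ both begins and ends with $U_i$. This gives (T2) for $U$. It also shows that $123$, $234$ and $345$ each lie within three consecutive parts of $V$, while $812=\bar V_5$. Shifting by 4 completes (T1).

Let $V=g^\star_{\rm odd}(U)$. Then $V_i$ begins with $U_{i+3}$ for even $i$, and with $U_{i+5}$ for odd $i$. This gives (T2). Any three consecutive parts of $U$ lie in some $\bar V_i$ with $i$ odd, which gives (T1).

Next we show that $W_i$ has more bends than $U_i$. Take $i=1$, so that $\bar W_1=12\bar4=\bar681$. If this path were straight, then $2$ and $8$ would have the same direction. Since $67=\bar3\bar2$, the path $78$ would then double back at its junction, contrary to (T1). So $\bar W_1$ has a bend. Its first bend is not a bend of its suffix $U_1$, since otherwise its prefix $U_1$ would contain an earlier one. Hence $W_1$ has more bends than $U_1$.

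For $f_1$, this gives $\nu(V)>\nu(U)$ at once. For $g^\star_{\rm odd}$, it does so because $V_i=W_i$ for even $i$, and $\bar V_i$ contains $W_{i+4}$ for odd $i$. ∎

**Proof of Theorem (b).** By Lemma 5, the polygon is bounded by a tame chain $V$. By Lemmas 7 and 8 and induction on $\nu$, the chain $V$ is obtained by lifts from an index shift of some $G(X,Y)$, with $XY\bar X\bar Y$ simple. Shifts permute the lifts, and lifts commute with substitution. So a shift of $V$ is a descendant with $X,Y$ substituted for $x,y$, as required.

If the polygon is a polyomino and both tilings respect its grid, then the parts of $V$ are grid paths. Every cut made in Lemma 7 is then at an integer length, so $X$ and $Y$ are grid paths too. ∎
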